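# Optimal bound on the persistent current of a ring in terms of its energy gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vignale's bound $I_m=e\hbar N/4\pi m r_0^2$ on the persistent current of $N$ electrons in a toroidal body is sharpened, at zero temperature, to $|I|\le I_m\,S(\Delta/D)$. Here $\Delta$ is the gap above the ground state, minimized over an Aharonov–Bohm flux acting on the excited level, and $D=N\hbar^2/2mr_{\min}^2$. The universal function $S$ is given by elliptic integrals. It starts from $S(0)=1$ and decays as $16\pi x\,e^{-2\pi\sqrt x}$. The result holds for arbitrary interactions, impurity potentials and magnetic fields, and $S$ is optimal for every $N$, even for the Coulomb interaction. A related bound is strictly smaller than $I_m$ at every positive temperature.

---

A conducting ring that encloses a magnetic flux carries a current in its equilibrium state [1]. Sharpening an argument of Bloch and Bohm [2], Vignale [3] proved that this current never exceeds

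$$
I_m=\frac{e\hbar}{4\pi m}\Big\langle\sum_i \frac1{r_i^2}\Big\rangle\equiv\frac{e\hbar N}{4\pi m r_0^2},\tag{1}
$$

where $r_i$ is the distance of the $i$-th electron from an axis passing through the hole. For a wire of length $L$ with fixed density and cross section, $I_m$ is of order $1/L$.

How closely this limit is approached depends on the system. A clean one-channel ring reaches it at a flux where its two lowest levels cross. The argument has been adapted to Bloch bands [4], lattice models and other settings [5], where it again gives a bound of order $1/L$. Geller [6] found a reduction due to relativistic current–current interactions, which he estimated at one part in $10^4$ for a gold ring.

Insulators behave very differently. Kohn [7] argued that their energy is almost independent of the flux. For gapped lattice systems with short-range interactions, Watanabe [8] showed that the current is exponentially small in $L$, and Bachmann and Fraas [9] proved decay faster than any power. These arguments rely on the locality of the interaction, and their constants depend on its range and strength. They do not cover the continuum Coulomb Hamiltonian of Ref. [3], for which we know of no earlier bound that decays faster than $1/L$ in the presence of a gap.

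In this paper we show that a single inequality covers both kinds of behavior, with no restriction on the range or strength of the interaction. The bound (1) is multiplied by a universal function of the gap, and we determine the best such function. The results are Eqs. (15), (21) and (22).

The derivation borrows two ideas. One is to make the flux complex, as in the work of Kohn and of Combes and Thomas [10]. The other is the quasimomentum map of Marchenko and Ostrovskii [11], whose imaginary part is the Martin function of the spectrum. That function is known to bound the growth of solutions of the one-dimensional Schrödinger equation [12], and the map has been extended to matrix potentials [13]. We replace the differential equation by a maximum principle for the many-body levels, and apply it to a weighted eigenvalue problem that retains the density average in Eq. (1).

Consider $N$ electrons confined by hard walls to a bounded toroidal body in two or three dimensions, or to a one-dimensional ring. Let $\theta$ be the azimuth about the axis, and let $r_{\min}>0$ be the distance from the axis to the body. We add to the given magnetic field an auxiliary flux $fh/e$ along the axis:

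$$
H(f)=\frac1{2m}\sum_i\big(\vec\Pi_i+\hbar f\,\vec\nabla\theta_i\big)^2+U=H+fJ+f^2W .\tag{2}
$$

Here $\vec\Pi_i=\vec p_i+e\vec A(\vec r_i)$, with $\vec A$ any bounded vector potential. The real symmetric function $U$ contains the impurity potential and all interactions. We require only that it be locally integrable away from coincident points, and that its negative part be infinitesimally form bounded by the kinetic energy. Coulomb potentials of either sign are thus allowed in two and three dimensions. The physical system is $f=0$, and

$$
W=\frac{\hbar^2}{2m}\sum_i\frac1{r_i^2}\le D\equiv\frac{N\hbar^2}{2mr_{\min}^2},\qquad I=-\frac eh\langle J\rangle,\qquad I_m=\frac eh\langle W\rangle .\tag{3}
$$

Since the body is bounded, $W$ also has a positive lower bound.

We write $X[\psi]=\langle\psi|X|\psi\rangle$ and $\Theta=\sum_i\theta_i$. For every complex $f$,

$$
H(f+1)[\psi]=H(f)[e^{i\Theta}\psi].\tag{4}
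$$

By the Schwarz inequality, $J$ is infinitesimally form bounded by $H$. Hence $H(f)$ is an entire family of type (B) with compact resolvent [14]. Antisymmetry enters only through the fact that multiplication by $W$, or by a periodic function of $\Theta$, preserves the space of allowed wave functions.

Let $E_0(f)\le E_1(f)\le\dots$ be the levels for real $f$, counted with multiplicity, and let $E_n=E_n(0)$. We define two gaps,

$$
G=E_1-E_0,\qquad \Delta=\min_f E_1(f)-E_0\le G .\tag{5}
$$

We begin at zero temperature and assume $\Delta>0$, so that the ground state $\psi_0$ is unique.

The first step is to replace the Schrödinger equation by

$$
\big[H(f)-E_0\big]\psi=\mu\,W\psi .\tag{6}
$$

This is an ordinary eigenvalue problem in the equivalent norm $W[\psi]^{1/2}$. It is again an entire family of type (B) with compact resolvent, and by Eq. (4) its spectrum has period 1 in $f$. Call its eigenvalues for real $f$ $\mu_0(f)\le\mu_1(f)\le\dots$.

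On the orthogonal complement of a ground state of $H(f)$ we have $H(f)-E_0\ge\Delta\ge(\Delta/D)W$. The max–min principle and the Hellmann–Feynman formula therefore give

$$
\mu_0(0)=0,\qquad \mu_1(f)\ge c\equiv\frac\Delta D,\qquad |\mu_0'(0)|=\frac{|J[\psi_0]|}{W[\psi_0]}=\frac{|I|}{I_m}.\tag{7}
$$

If $f=0$ is an extremum of $\mu_0$, the current vanishes. Otherwise put $a=\min_f\mu_0$ and $b=\min(c,\max_f\mu_0)$, so that $a<0<b\le c$. For real $f$, all eigenvalues of Eq. (6) lie in

$$
\Sigma=[a,b]\cup[c,\infty).
$$

Next we confine the eigenvalues at complex flux. Let $\lambda$ be an eigenvalue at $f=t+is$, with eigenfunction normalized by $W[\psi]=1$. Put $\epsilon=(H(t)-E_0)[\psi]$ and $j=J[\psi]+2t$, both of which are real. Then $\lambda=\epsilon+isj-s^2$.

For all real $y$ we have $\epsilon+yj+y^2=(H(t+y)-E_0)[\psi]\ge a$, and so $j^2\le4(\epsilon-a)$. Thus

$$
(\operatorname{Im}\lambda)^2\le4s^2(\operatorname{Re}\lambda-a+s^2).
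$$

With $\lambda-a=(\alpha+i\beta)^2$, this reads $(\beta^2-s^2)(\alpha^2+s^2)\le0$. For $s\neq0$ it follows that

$$
|\operatorname{Im}f|\ge\big|\operatorname{Im}\sqrt{\lambda-a}\,\big| .\tag{8}
$$

For $s=0$ the same inequality is immediate from $\lambda\ge a$.

Equation (8) takes no account of the gap in $\Sigma$. To include it, define in the closed upper half-plane

$$
Q(\lambda)=\int_a^\lambda\frac{(\zeta-d)\,d\zeta}{2\sqrt{(\zeta-a)(\zeta-b)(\zeta-c)}},\tag{9}
$$

with the root positive for $\zeta>c$. The constant $d$ is chosen so that the integral from $b$ to $c$ vanishes. The substitution $\zeta=a+(c-a)(1-k^2\sin^2\eta)$ gives

$$
d=a+(c-a)\frac{\mathbf E}{\mathbf K},\qquad k^2=\frac{c-b}{c-a},\qquad k'^2=1-k^2,\tag{10}
$$

where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $k$. If $b=c$, then $k=0$ and $Q=\sqrt{\lambda-a}$.

Let $M=\operatorname{Im}Q$, extended to the lower half-plane by $M(\bar\lambda)=M(\lambda)$. This continuous function has three properties.

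(i) It vanishes on $\Sigma$, because $Q'$ is real there and $Q(c)=Q(b)$.

(ii) It is harmonic outside $\Sigma$. This follows by reflection, because $Q'$ is imaginary on the rest of the real axis.

(iii) The difference $M(\lambda)-|\operatorname{Im}\sqrt{\lambda-a}|$ tends to zero as $|\lambda|\to\infty$. Indeed, the derivative of $Q-\sqrt{\lambda-a}$ is $O(|\lambda|^{-3/2})$, so this function has a limit at infinity. The limit is real, since the function is real on $(c,\infty)$.

We claim that every eigenvalue $\lambda$ of Eq. (6), at every complex $f$, satisfies

$$
|\operatorname{Im}f|\ge M(\lambda).\tag{11}
$$

Consider $F=M(\lambda)-|\operatorname{Im}f|$ on the closed set of all such pairs $(f,\lambda)$, with $f$ taken modulo 1. Suppose that $F$ takes a positive value $F_0$. By Eq. (8) and property (iii), $\lambda$ is bounded on the subset $F\ge F_0$. So is $|\operatorname{Im}f|\le M(\lambda)$. This subset is therefore compact, and $F$ attains a positive maximum.

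Among the maximizers choose one, $(f_*,\lambda_*)$, with the largest $|\operatorname{Im}f_*|$. Since $M(\lambda_*)>0$, the point $\lambda_*$ is outside $\Sigma$, and so $f_*$ is not real. Isolated eigenvalues of a holomorphic family have at most algebraic branch points [14]. Hence there are an integer $\nu\ge1$ and a holomorphic function $\lambda(\tau)$, with $\lambda(0)=\lambda_*$, such that $\lambda(\tau)$ is an eigenvalue at $f=f_*+\tau^\nu$ for small $\tau$.

Along this branch $F$ is harmonic in $\tau$ and has a maximum at $\tau=0$, so it is constant. But $f_*+\tau^\nu$ fills a neighborhood of $f_*$, which gives maximizers with larger $|\operatorname{Im}f|$. This contradiction proves Eq. (11).

We now return to real flux. Wherever $a<\mu_0(f)<b$, the eigenvalue $\mu_0$ is simple, and its continuation is $\mu_0(f+is)=\mu_0(f)+is\mu_0'(f)+O(s^2)$. On $(a,b)$ the function $Q$ is real and analytic, with $Q'>0$. Letting $s\to0$ in Eq. (11), we obtain

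$$
Q'(\mu_0)\,|\mu_0'(f)|\le1 .\tag{12}
$$

In one period of $f$, $\mu_0$ must rise from $a$ to $b$ and come back. By Eq. (12), each passage takes a flux interval of length at least $Q(b)$. Hence $2Q(b)\le1$.

To evaluate $Q(b)$, substitute $\zeta=a+(b-a)\sin^2\eta$ in Eq. (9). With primes denoting the complete integrals of modulus $k'$, the result is

$$
Q(b)=\sqrt{c-a}\;\frac{\mathbf E\mathbf K'+\mathbf E'\mathbf K-\mathbf K\mathbf K'}{\mathbf K}=\frac{\pi\sqrt{c-a}}{2\mathbf K},
$$

by Legendre's relation. The last expression also holds for $k=0$. Therefore $\kappa\equiv\pi\sqrt{c-a}/\mathbf K\le1$.

For $0\le k<1$ and $0<\eta<\pi/2$, define

$$
\begin{aligned}
X(k,\eta)&=\frac{\mathbf K^2}{\pi^2}\big(1-k'^2\sin^2\eta\big),\\
v(k,\eta)&=\frac{2\mathbf K^2}{\pi}\,\frac{k'^2\sin\eta\cos\eta\,\sqrt{1-k'^2\sin^2\eta}}{\mathbf E-\mathbf Kk'^2\sin^2\eta},
\end{aligned}\tag{13}
$$

and let

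$$
S(x)=\sup\{\,v(k,\eta):X(k,\eta)\ge x\,\}\quad(x>0),\qquad S(x)=1\quad(x\le0).\tag{14}
$$

Fix $\eta$ by $a+(b-a)\sin^2\eta=0$. Then Eqs. (9) and (10) give $c=\kappa^2X(k,\eta)$ and $1/Q'(0)=\kappa\,v(k,\eta)$. Since $\kappa\le1$, we have $X(k,\eta)\ge\Delta/D$, and Eq. (12) gives $|\mu_0'(0)|\le v(k,\eta)$. In view of Eq. (7), we have proved

$$
\boxed{\;|I|\le I_m\,S(\Delta/D)\;}\tag{15}
$$

which is our main result. For $\Delta\le0$ it is the bound of Ref. [3].

The function $S$ cannot be lowered. Take first one electron on a one-dimensional ring, so that $W=D$, in the Lamé potential $Du(\theta)$ with

$$
u(\theta)=2k^2(\mathbf K/\pi)^2\operatorname{sn}^2(\mathbf K\theta/\pi,k).\tag{16}
$$

Differentiation shows that $\operatorname{dn}$, $\operatorname{cn}$ and $\operatorname{sn}$, with the same argument, are eigenfunctions of $-\partial_\theta^2+u$. Their eigenvalues are $(\mathbf K/\pi)^2$ times $k^2$, $1$ and $1+k^2$. The first is periodic and has no zero. The other two are antiperiodic and have one zero per period. By the oscillation theorem [15], these three eigenvalues are the edges $a,b$ of the lowest band and the lower edge $c$ of the next.

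For these edges $\kappa=1$, that is, $Q(b)=1/2$. The lowest level passes from $a$ to $b$ in exactly half a flux quantum, so Eq. (12) must be an equality along the whole band. At the flux where this level equals $a+(b-a)\sin^2\eta$, we get

$$
\Delta/D=X(k,\eta),\qquad |I|/I_m=v(k,\eta).\tag{17}
$$

Every pair entering Eq. (14) is thus realized. The Lamé potential is also extremal in a different problem, the periodic Lieb–Thirring inequality [16].

The same pairs are approached for any $N$, with only Coulomb repulsion and a one-body potential. Place $N$ spin-polarized electrons on a ring of radius $R$, in the potential $(D/N)\,u(N\theta-(N+1)\pi)$. Order them as $\theta_1<\dots<\theta_N<\theta_1+2\pi$, and use $\Theta$ and the spacings between neighbors as coordinates. Then

$$
\frac{H(f)}D=(-i\partial_\Theta+f)^2+H_{\rm rel}+\frac1N\sum_iu\big(N\theta_i-(N+1)\pi\big).
$$

The operator $H_{\rm rel}$ acts on the spacings and contains the Coulomb energy, with a coefficient proportional to $R$. That energy is strictly convex in the spacings and has a nondegenerate minimum when they are equal. As $R\to\infty$, the ground state of $H_{\rm rel}$ therefore concentrates at equal spacings, and its gap diverges [17].

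This ground state is positive, hence invariant under cyclic relabeling. The factor multiplying it acquires the sign $(-1)^{N-1}$ under $\Theta\to\Theta+2\pi$, which at most shifts $f$ by $1/2$. The last term of $H(f)/D$ is bounded, and its average in this ground state tends uniformly to $u(\Theta)$. Up to a common constant, the two lowest levels of $H(f)/D$ consequently converge to the Lamé levels, uniformly in $f$. Because $E_0(f)/D-f^2$ is concave, as shown below, the slope of the lowest level converges too. So Eq. (17) holds in the limit.

The size of $S$ is easily estimated. Taking $k=0$ gives $S(x)\ge\sqrt{1-4x}$ for $0<x<1/4$.

For $x\ge1$, the condition $X\ge x$ forces $\mathbf K\ge\pi\sqrt x\ge\pi$. Put $w=\mathbf Kk'^2$ and use the inequality $\mathbf K<(1+k'^2/4)\ln(4/k')$ [18]. It gives both $w<16\mathbf Ke^{-8\mathbf K/5}<1/3$ and $k'^2<16e^{-2\mathbf K+w/2}$. Inserting the first estimate in the second yields $w<1/9$. Since $\mathbf E\ge1$,

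$$
v\le\frac{\mathbf K^2k'^2}{\pi(1-w)}\le\frac{16\,e^{w/2}}{\pi(1-w)}\,\mathbf K^2e^{-2\mathbf K}.
$$

Now $\mathbf K^2e^{-2\mathbf K}$ decreases for $\mathbf K\ge1$, and $18\pi e^{1/18}<60$. Hence

$$
S(x)\le60\,x\,e^{-2\pi\sqrt x}\quad(x\ge1),\qquad S(x)\sim16\pi x\,e^{-2\pi\sqrt x}\quad(x\to\infty).\tag{18}
$$

In the asymptotic formula, the upper estimate follows from $w\to0$. The lower one follows by taking $\eta=\pi/4$ and $X=x$, for which $\mathbf K=\pi\sqrt x+o(1)$ and $k'^2\sim16e^{-2\mathbf K}$.

Equation (15) still refers to the auxiliary flux through $\Delta$. We can remove this reference and use only the gap $G$ of the given Hamiltonian.

By the variational principle, $E_0(f)-Df^2$ is a minimum of concave quadratic functions, and is therefore concave. Minimizing the trace over two-dimensional subspaces shows the same for $E_0(f)+E_1(f)-2Df^2$. If $g$ has period 1 and $g-Cf^2$ is concave, then $g(f+t)\ge g(f)-Ct(1-t)$ for $0\le t\le1$, so $g$ varies by at most $C/4$. Thus $E_0(f)\le E_0+D/4$ and $E_0(f)+E_1(f)\ge E_0+E_1-D/2$, which gives

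$$
\Delta\ge G-\tfrac34D .\tag{19}
$$

For small gaps we use a nonuniform twist, in the manner of Leggett [19]. For a real phase $\chi(\Theta)$ with $e^{i\chi}$ single valued, the energy of $e^{i\chi}\psi_0$ exceeds $E_0$ by $\langle W\chi'^2\rangle$ plus a term linear in $\chi'$. For $\chi=\Theta$ the linear term is $\langle J\rangle$. For periodic $\chi$ it vanishes, since otherwise a small multiple of $\chi$ would lower the energy.

Write $\langle We^{i\Theta}\rangle=\langle W\rangle ze^{i\varphi}$ with $z\ge0$, and choose $l=\pm1$ so that $l\langle J\rangle\le0$. The phase $\chi=l[\Theta-z\sin(\Theta-\varphi)]$ gives

$$
|\langle J\rangle|\le\big\langle W[1-z\cos(\Theta-\varphi)]^2\big\rangle\le\langle W\rangle(1-z^2).
$$

The phase $\chi=l\Theta$, together with the gap and $W\le D$, gives

$$
\begin{aligned}
\langle W\rangle-|\langle J\rangle|&\ge G\min_{\gamma\in\mathbb C}\big\langle|e^{il\Theta}-\gamma|^2\big\rangle\\
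&\ge\frac GD\min_{\gamma\in\mathbb C}\big\langle W|e^{il\Theta}-\gamma|^2\big\rangle=\frac GD\langle W\rangle(1-z^2).
\end{aligned}
$$

Eliminating $z$ between these inequalities, we find

$$
|I|\le\frac{I_m}{1+G/D}.\tag{20}
$$

Applied to the examples (17), where $G\ge\Delta$, this also shows that $S(x)\le1/(1+x)$. So $S$ is nonincreasing, tends to 1 as $x\to0$, and is below 1 for every $x>0$. Combining Eqs. (15), (19) and (20),

$$
|I|\le I_m\,S_0(G/D),\qquad S_0(x)=\min\Big\{\frac1{1+x},\,S\big(x-\tfrac34\big)\Big\}.\tag{21}
$$

This bound is exact to first order at small $x$, because a free electron on a ring has $|I|/I_m=1-G/D$. It is also asymptotically optimal at large $x$, because $S(x-3/4)/S(x)\to1$ and the examples (17) have $G\ge\Delta$.

Equation (21) extends to positive temperature. Let $I^{(n)}$ and $I_m^{(n)}$ be the quantities (3) in the $n$-th eigenstate, and let $p_n$ be its Gibbs weight. Take $q$ copies of the system that do not interact with each other, and require antisymmetry under exchange of whole copies. This is again a system of the form (2), with $D$ replaced by $qD$. Its ground state is the antisymmetrized product of the $q$ lowest eigenstates, and its gap is $E_q-E_{q-1}$. Hence Eq. (21) bounds $|\sum_{n<q}I^{(n)}|$.

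We then write $p_n=\sum_{q>n}(p_{q-1}-p_q)$, a sum of nonnegative terms. The summations may be interchanged because $I^{(n)}=O(\sqrt{E_n})$ at large $n$. The result is

$$
|I|\le\sum_{q\ge1}(p_{q-1}-p_q)\;S_0\!\Big(\frac{E_q-E_{q-1}}{qD}\Big)\sum_{n<q}I_m^{(n)} .\tag{22}
$$

With $S_0$ replaced by 1, the right side is exactly the thermal value of $I_m$. But $S_0<1$ in every term of nonzero weight. *Equation (22) is therefore strictly stronger than the bound (1), for every Hamiltonian of the form (2) and at every positive temperature.* At low temperature it implies $|I|\le(eD/h)[S_0(G/D)+2(1-p_0)]$.

As a first application, take a thin ring of circumference $L$. Then $D=Nh^2/2mL^2$ and $I_m=eD/h$. For $\Delta\ge D$, Eqs. (15) and (18) give

$$
|I|\le60\,\frac{e\Delta}{h}\,\exp\Big(-\frac L\hbar\sqrt{\frac{2m\Delta}{N}}\Big).\tag{23}
$$

The same formula holds for a body of any shape, with $L=2\pi r_{\min}$. If $G\ge7D/4$, one may replace $\Delta$ by $G-3D/4$. For example, a gap $G\ge5D$ already keeps the current below $10^{-3}I_m$.

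At fixed linear density and fixed gap, the exponential in Eq. (23) is $e^{-\sqrt{L/\ell}}$, with $\ell=\hbar^2(N/L)/2m\Delta$. *The current of a gapped ring thus vanishes faster than any power of its length, even with unscreened Coulomb forces.* Conversely, a ground state carrying a fraction $\varepsilon$ of $I_m$ must have $G\le D(1/\varepsilon-1)$, so its gap is at most of order $1/L$.

As a second application, suppose that the ground level is $q$-fold degenerate, for instance because of spin, with a gap $G_q$ above it. The zero-temperature limit of Eq. (22) is $|I|\le I_mS_0(G_q/qD)$. For fixed $q$, the current again decays as a stretched exponential in $L$.

We close with the limits of these results. Equation (15) is optimal at every value of $\Delta/D$, but we have shown Eq. (21) to be optimal only for small and large gaps, and we make no such claim for Eq. (22). Optimality is meant over all interaction strengths and densities, since our many-electron example is a dilute Wigner crystal. For a fixed short-range lattice model, Ref. [8] gives faster decay in $L$ than Eq. (23). When the level spacings are far below $D$, as is expected in a multichannel metal, the gain over Eq. (1) is slight. Like the bound of Ref. [3], ours concerns true equilibrium and does not constrain metastable supercurrents.

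**References**

[1] M. Büttiker, Y. Imry, and R. Landauer, Phys. Lett. 96A, 365 (1983).

[2] D. Bohm, Phys. Rev. 75, 502 (1949).

[3] G. Vignale, Phys. Rev. B 51, 2612 (1995); cond-mat/9408102.

[4] M. R. Geller and G. Vignale, Phys. Rev. B 51, 2616 (1995).

[5] Y. Ohashi and T. Momoi, cond-mat/9606182; N. Yamamoto, arXiv:1502.01547; Y. Tada and T. Koma, arXiv:1605.06586; H. Watanabe, arXiv:1904.02700.

[6] M. R. Geller, cond-mat/9506144.

[7] W. Kohn, Phys. Rev. 133, A171 (1964).

[8] H. Watanabe, Phys. Rev. B 98, 155137 (2018); arXiv:1803.06558.

[9] S. Bachmann and M. Fraas, arXiv:2001.05093.

[10] W. Kohn, Phys. Rev. 115, 809 (1959); J. M. Combes and L. Thomas, Commun. Math. Phys. 34, 251 (1973).

[11] V. A. Marchenko and I. V. Ostrovskii, Math. USSR Sb. 26, 493 (1975).

[12] B. Eichinger and M. Lukić, arXiv:2001.00875. For a one-dimensional inequality related to Eq. (12), see P. Deift and B. Simon, Commun. Math. Phys. 90, 389 (1983).

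[13] D. Chelkak and E. Korotyaev, math/0508568.

[14] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976), Secs. II.1, VII.1 and VII.4.

[15] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966), Chapter 2.

[16] R. L. Frank, D. Gontier, and M. Lewin, arXiv:2010.02981.

[17] This is the harmonic approximation at a nondegenerate minimum; see B. Simon, Ann. Inst. H. Poincaré A 38, 295 (1983).

[18] *NIST Digital Library of Mathematical Functions*, Sec. 19.9(i).

[19] A. J. Leggett, Phys. Rev. Lett. 25, 1543 (1970).
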